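\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\qfor}{\quad\text{for }}

\begin{document}

\title[Short proofs for quasi-Fatou components]{Short proofs of the Nicks--Sixsmith theorems on quasi-Fatou components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30C65, 30D05}

\begin{abstract}
Nicks and Sixsmith determined how the number of complementary components of a quasi-Fatou component changes under a quasiregular map of transcendental type. They also showed that the iterates of a bounded hollow component become very large. We give short proofs of all four of their theorems.

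The proofs rest on two observations. By the argument principle, each hole of a quasi-Fatou component covers a hole of the next component with constant multiplicity. By the definition of the Julia set, the hulls of the iterates of a hollow component swallow every ball. No earlier result on quasi-Fatou components is assumed.
\end{abstract}
\maketitle

\section{Introduction}

Baker \cite{Baker63} discovered that a transcendental entire function $f$ can have a multiply connected Fatou component. The orbits of such components are now well understood, and three results are relevant here. In each, $U_0$ is a Fatou component of $f$ and $U_k$ is the one that contains $f^k(U_0)$. The first is due to Baker \cite{Baker84}.

\begin{theorema}
If $U_0$ is multiply connected, then the $U_k$ are bounded, multiply connected and tend to infinity, and $U_{k+1}$ eventually surrounds $U_k$.
\end{theorema}

The second, which concerns topology, was proved by Kisaka and Shishikura \cite{KS}.

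\begin{theoremb}
The connectivity of $U_k$ is eventually constant, with value $1$, $2$ or $\infty$.
\end{theoremb}

The third concerns size. It is due to Zheng \cite{Zheng}, and was sharpened in \cite{BRS}.

\begin{theoremc}
If $U_0$ is multiply connected, then, for large $k$, the domain $U_k$ contains an annulus $\{r_k<|z|<R_k\}$, where $r_k\to\infty$ and $R_k/r_k\to\infty$.
\end{theoremc}

Nicks and Sixsmith \cite{NS1,NS2} found analogues of these results in higher dimensions. From now on, $d\ge2$ and $f:\R^d\to\R^d$ is a quasiregular map of \emph{transcendental type}, which means that $\infty$ is an essential singularity. As in \cite{BN}, a point belongs to the \emph{Julia set} $J(f)$ if each of its open neighbourhoods $G$ satisfies
\begin{equation}\label{eq:julia}
\capa\Big(\R^d\setminus\bigcup_{k\ge1}f^k(G)\Big)=0 .
\end{equation}
The components of $\R^d\setminus J(f)$ are the \emph{quasi-Fatou components}. Given one of them, $U_0$, we again write $U_k$ for the one that contains $f^k(U_0)$.

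\begin{definition}
Let $U\subset\R^d$ be a domain.
\begin{itemize}
\item A \emph{hole} of $U$ is a bounded component of $\R^d\setminus U$.
\item $U$ is \emph{hollow} if it has a hole, and \emph{full} if it has none.
\item $\hull(U)$ is the union of $U$ and its holes.
\item $\cc(U)\in\N\cup\{\infty\}$ is the number of components of $(\R^d\cup\{\infty\})\setminus U$.
\end{itemize}
\end{definition}

We put $H_k:=\hull(U_k)$. If the origin lies in a hole of $U_k$, then we call this hole $D_k$. Examples of bounded hollow quasi-Fatou components in $\R^3$ can be found in \cite{BFN}.

The four theorems below are the results of \cite{NS2}, with the same numbering. The first corresponds to Theorem~B.

\begin{theorem}\label{T1}
For every quasi-Fatou component $U_0$, the sequence $(\cc(U_k))_{k\ge0}$ is non-increasing. It is constant if $\cc(U_0)\in\{1,\infty\}$, and in all other cases it is eventually equal to $2$.
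\end{theorem}

The second compares the inner boundary $\partial D_k$ with the outer boundary $\partial H_k$.

\begin{theorem}\label{T2}
Let $U_0$ be a bounded hollow quasi-Fatou component. Then the origin lies in a hole of $U_k$ for all large $k$, and the numbers
\[
r_k:=\sup\{|x|:x\in\partial D_k\},\qquad R_k:=\inf\{|x|:x\in\partial H_k\}
\]
satisfy
\begin{equation}\label{eq:ratio}
\lim_{k\to\infty}\frac1k\log\log\frac{R_k}{r_k}=\infty .
\end{equation}
\end{theorem}

Together these give a counterpart of Theorem~C.

\begin{theorem}\label{T3}
Let $U_0$ be a hollow quasi-Fatou component with finitely many complementary components. Then $U_k$ contains a ring $\{x:r_k<|x|<R_k\}$ for all large $k$, where $r_k\to\infty$ and \eqref{eq:ratio} holds.
\end{theorem}

The last theorem allows infinitely many holes. In it, $\meas$ is Lebesgue measure, and $M^k(\cdot,f)$ is the $k$th iterate of the function $r\mapsto M(r,f):=\max_{|x|=r}|f(x)|$.

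\begin{theorem}\label{T4}
Let $U_0$ be a bounded hollow quasi-Fatou component, and let $R>0$. Then, for some $\ell\in\N$ and $\alpha>0$,
\begin{equation}\label{eq:meas1}
\meas(U_{k+\ell})\ge\alpha^k\big(M^k(R,f)\big)^d,\qfor\text{all large }k.
\end{equation}
Moreover,
\begin{equation}\label{eq:meas2}
\lim_{k\to\infty}\frac1k\log\log\meas(U_k)=\infty .
\end{equation}
\end{theorem}

The original proofs start from three results of \cite{NS1}, among them the analogue of Theorem~A. Those results depend on estimates for the conformal metric $\mu_G$, and on the theorem that $J(f)$ lies in the boundary of the fast escaping set. The proofs in \cite{NS2} then use a topological study of normal domains, a product formula for the multiplicity of $f^k$ based on \v{C}ernavski\u{\i}'s theorem on the branch set, and further estimates for $\mu_G$.

We need none of this. One application of the argument principle (Lemma~\ref{L:holes}) shows both where the holes go and how often their images are covered. Since hulls are nested or disjoint, the facts about orbits come straight from \eqref{eq:julia} (Lemma~\ref{L:balls}). The measure of $U_k$ is estimated by integrating along rays.

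\begin{remark}
Several ideas are retained from \cite{NS2}. These are the use of \eqref{eq:julia} to show that $H_k\setminus D_k=U_k$ in Theorem~\ref{T1}, the use of Martio's inequality and Teichm\"uller's estimate for the condenser $(H_k,D_k)$ in Theorem~\ref{T2}, and the iteration of a compact set surrounding a hole in Theorem~\ref{T4}.

For bounded components, Lemma~\ref{L:holes} without its statement on multiplicity follows from \cite[Theorem 3.1]{NS2}. It is related to Whyburn's theorem that an open map of a compact space sends each component of the preimage of a continuum onto that continuum \cite{Whyburn}. Lemmas~\ref{L:balls} and~\ref{L:baker} recover results of \cite{NS1} by a different method. The integration along rays is a classical length--volume argument; compare \cite[Lemma 5.9]{MRV}.
\end{remark}

Section~\ref{S2} lists the general results that we quote, and Section~\ref{S3} contains the lemmas on holes and hulls. Theorem~\ref{T1} is proved in Section~\ref{S4}, Theorems~\ref{T2} and~\ref{T3} in Section~\ref{S5}, and Theorem~\ref{T4} in Section~\ref{S6}.

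\section{Definitions and background results}\label{S2}

\subsection{Quasiregular maps}
Our reference for quasiregular maps, the inner dilatation $K_I(f)$ and the local index $i(x,f)\in\N$ is \cite{Rickman}. The map $f$ is continuous, open and discrete. In particular, $\partial f(S)\subset f(\partial S)$ for every bounded set $S$. For such a set we write
\[
n(S,y):=\sum_{x\in S\cap f^{-1}(y)}i(x,f),
\]
which is finite, and is positive exactly when $y\in f(S)$. The argument principle takes the following form \cite[Section I.4]{Rickman}.

\begin{lemma}\label{L:degree}
If $W$ is a bounded domain, then $n(W,\cdot)$ is constant on each component of $\R^d\setminus f(\partial W)$.
\end{lemma}

By Rickman's Picard theorem \cite[Theorem 1.2]{Rickman80}, all but finitely many points of $\R^d$ have infinitely many preimages under $f$.

\subsection{The capacity of a condenser}
For an open set $A$ and a non-empty compact set $C\subset A$, put
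\[
\capa(A,C):=\inf\Big\{\int_A|\nabla u|^d\,dm:\ u\in C_0^\infty(A),\ u\ge0,\ u\ge1\text{ on }C\Big\}.
\]
This is finite, and does not increase when $A$ is enlarged. A closed set has \emph{capacity zero} if each non-empty compact subset $C$ satisfies $\capa(A,C)=0$ for some bounded open $A\supset C$. Such a set has Hausdorff dimension zero \cite[VII.1.15]{Rickman}.

We use two standard inequalities. The first is due to Martio \cite{Martio}; see also \cite[Theorem II.10.11]{Rickman}.

\begin{lemma}\label{L:martio}
If $n(C,y)\ge m\ge 1$ for every $y\in f(C)$, then
\[
\capa(f(A),f(C))\le\frac{K_I(f)}{m}\capa(A,C).
\]
\end{lemma}

The second is Teichm\"uller's estimate \cite[Lemma 7.34 and (7.24)]{Vuorinen}.

\begin{lemma}\label{L:teich}
There are constants $s_d>0$ and $t_d\ge1$ with the following property. If $A$ is bounded, $C$ and $\R^d\setminus A$ are connected, $0,a\in C$ are distinct and $b\notin A$, then
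\[
\capa(A,C)\ge s_d\big(\log\big(t_d(1+|b|/|a|)\big)\big)^{1-d}.
\]
\end{lemma}

\subsection{The Julia set and the fast escaping set}
The set $J(f)$ is closed, completely invariant and infinite \cite[Theorem 1.1]{BN}. By Rickman's Picard theorem it is therefore unbounded. The boundary of every quasi-Fatou component lies in $J(f)$.

The next fact is needed only for \eqref{eq:meas1}. For large $R$ it says that the fast escaping set is non-empty \cite[Theorems 1.1 and 1.2]{BDF}. Smaller values of $R$ follow because $M(\cdot,f)$ is increasing.

\begin{lemma}\label{L:fast}
For each $R>0$ there is a point $x$ with $|f^k(x)|\ge M^k(R,f)$ for all $k\in\N$.
\end{lemma}

\subsection{Complementary components of a domain}
Let $U\ne\R^d$ be a domain. Each component of $\R^d\setminus U$ is closed, and has a non-empty boundary which lies in $\partial U$. So the union of $U$ with any collection of these components is connected. We also use two classical facts.
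\begin{enumerate}[(T1)]
\item Every neighbourhood of a hole $E$ of $U$ contains a bounded domain $W$ with $E\subset W$ and $\partial W\subset U$.
\item A bounded domain with connected complement has connected boundary.
\end{enumerate}
For (T2), see \cite{CKL}. Fact (T1) is a form of the \v{S}ura-Bura theorem \cite[Chapter 13]{Remmert}, by which $E$ has arbitrarily small compact open neighbourhoods in $\R^d\setminus U$. Take the $\varepsilon$-neighbourhood in $\R^d$ of one of these, with $\varepsilon$ small, and let $W$ be its component containing $E$.

The domain $W$ in (T1) meets no unbounded component of $\R^d\setminus U$. Hence $\hull(U)$ is a domain, and $\partial\hull(U)\subset\partial U$. It also follows from (T1) that $\cc(U)$ is one more than the number of holes. If $U$ is bounded, then $\hull(U)$ is bounded and has connected complement.

\section{Holes and hulls of quasi-Fatou components}\label{S3}

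We first describe a single step of the iteration.

\begin{lemma}\label{L:holes}
Let $U$ and $V$ be quasi-Fatou components with $f(U)\subset V$.
\begin{enumerate}[(a)]
\item If $E$ is a hole of $U$, then $f(E)$ is a hole of $V$, and $n(E,\cdot)$ is constant on $f(E)$. In particular, $f(\hull(U))\subset\hull(V)$.
\item If $U$ is bounded, then $f(\hull(U))=\hull(V)$, and $E\mapsto f(E)$ is a finite-to-one map from the holes of $U$ onto the holes of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y,y'$ lie in the same component of $\R^d\setminus V$. Since $f$ is discrete, we can choose $W$ in (T1) so that $W\setminus E$ contains no preimage of $y$ or $y'$. As $f(\partial W)\subset V$, Lemma~\ref{L:degree} gives
\[
n(E,y)=n(W,y)=n(W,y')=n(E,y').
\]
So $n(E,\cdot)$ is constant on each component of $\R^d\setminus V$, and $f(E)$ contains every such component that it meets.

Suppose that the compact set $f(E)$ meets $V$. Since $\partial f(E)\subset f(\partial E)\subset J(f)$, it then contains $\overline V$. Hence it meets every component of $\R^d\setminus V$, and so equals $\R^d$, which is absurd. Thus $f(E)$ misses $V$. Being connected and bounded, it is a single hole of $V$.

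(b) Put $H:=\hull(U)$. By (T2), $f(\partial H)$ is a connected subset of $J(f)$, so it lies in one component $X$ of $\R^d\setminus V$. The connected set $\R^d\setminus X$ meets $f(H)$ and misses $\partial f(H)\subset f(\partial H)$. It therefore lies in the bounded set $f(H)$. So $X$ is not a hole, and
\[
\hull(V)\subset\R^d\setminus X\subset f(H).
\]
Equality follows from (a).

Now fix a point $y$ in a hole of $V$. By (a), the holes of $U$ that map onto this hole are those that meet $H\cap f^{-1}(y)$. This set is non-empty, finite and disjoint from $U$, which proves the last statement.
\end{proof}

Next we note that hulls are nested or disjoint.

\begin{lemma}\label{L:nested}
Let $U$ and $V$ be quasi-Fatou components whose hulls meet. Then either $\hull(V)\subset\hull(U)$, or $\hull(U)$ lies in a hole of $V$.
\end{lemma}

\begin{proof}
Since $\partial\hull(U)\subset J(f)$, the domain $V$ either lies in $\hull(U)$ or misses it. In the first case, the unbounded components of $\R^d\setminus U$ miss $V$, and hence miss $\hull(V)$. In the second, $\hull(U)$ lies in one component of $\R^d\setminus V$. This component meets $\hull(V)$, so it is a hole.
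\end{proof}

This is enough to control the whole orbit of a hollow component.

\begin{lemma}\label{L:balls}
If the quasi-Fatou component $U_0$ is hollow, then every ball lies in some $H_k$.
\end{lemma}

\begin{proof}
The open set $H_0$ contains the boundary of a hole, so it meets $J(f)$. Also $f^k(H_0)\subset H_k$, by Lemma~\ref{L:holes}(a). By \eqref{eq:julia}, the closed set $Z:=\R^d\setminus\bigcup_kH_k$ has capacity zero, and so Hausdorff dimension zero. Hence $\{|x|:x\in Z\}$ contains no interval, and there are arbitrarily large spheres $S$ about the origin that miss $Z$.

Cover such a sphere by finitely many of the $H_k$. By Lemma~\ref{L:nested}, the maximal sets in this cover are disjoint. They are open and $S$ is connected, so $S\subset H_k$ for one $k$. The complement of $H_k$ is a union of unbounded connected sets that miss $S$, so the ball bounded by $S$ also lies in $H_k$.
\end{proof}

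The analogue of Theorem~A follows.

\begin{lemma}\label{L:baker}
Let $U_0$ be a bounded hollow quasi-Fatou component. Then each $H_k$ is bounded, and there is $p\in\N$ such that $D_k$ is defined and
\[
f(H_k)=H_{k+1},\quad f(D_k)=D_{k+1},\quad H_k\subset D_{k+1},\qfor k\ge p.
\]
Any bounded set lies in $D_k$ for all large $k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:holes}(b), $H_k$ is bounded and $f(H_k)=H_{k+1}$, for $k\ge0$. Suppose that $H_k$ contains $0$ and $f(0)$; by Lemma~\ref{L:balls} this holds for some $k=q$. Then $f(0)\in H_k\cap H_{k+1}$. If $H_{k+1}\subset H_k$, then $H_j\subset H_k$ for all $j\ge k$, contrary to Lemma~\ref{L:balls}. So, by Lemma~\ref{L:nested}, $H_k$ lies in a hole of $U_{k+1}$, which must be $D_{k+1}$.

By induction, $0,f(0)\in H_k\subset D_{k+1}$ for all $k\ge q$. For $k\ge p:=q+1$, the hole $f(D_k)$ contains $f(0)$, so it is $D_{k+1}$. Finally, every sufficiently large ball lies in some $H_j$ with $j\ge q$, and hence in $D_k$ for all $k>j$.
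\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S4}

We first show that, for every quasi-Fatou component $U_0$,
\begin{equation}\label{eq:step}
\cc(U_1)\le\cc(U_0),\quad\text{with equality if }\cc(U_0)\in\{1,\infty\}.
\end{equation}
If $U_0$ is bounded, this is immediate from Lemma~\ref{L:holes}(b).

Let $U_0$ be unbounded. If $U_1$ is full, then so is $U_0$, by Lemma~\ref{L:holes}(a), and $\cc(U_0)=\cc(U_1)=1$. If $U_1$ is hollow, then Lemma~\ref{L:balls}, applied to $U_1$, shows that each ball meeting $U_0$ lies in some $H_k$ with $k\ge1$. Since $U_0$ cannot lie in a hole of $U_k$, we have $U_0=U_k$. It follows that $H_0=\R^d$. It also follows that $U_1$ is unbounded, since otherwise $U_k$ would be bounded by Lemma~\ref{L:holes}(b). So $U_1$ does not lie in a hole of $U_0$, and therefore $U_1=U_0$. The holes of $U_0$ cover the unbounded set $J(f)$, so $\cc(U_0)=\cc(U_1)=\infty$.

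This proves \eqref{eq:step}, and applying it to each $U_k$ gives all of the theorem except the eventual value when $1<\cc(U_0)<\infty$. We have just seen that $U_0$ is bounded in that case, so Lemma~\ref{L:baker} applies. For large $k$, the number $\cc(U_k)$ is finite and independent of $k$. The surjection in Lemma~\ref{L:holes}(b) is then a bijection, so $D_k$ is the only hole of $U_k$ that maps onto $D_{k+1}$. Hence
\[
f(H_k\setminus D_k)\subset H_{k+1}\setminus D_{k+1},\qfor\text{all large }k.
\]
Since the sets $D_k$ increase, the iterates of the open set $H_k\setminus D_k$ all omit $D_k$, which contains a ball when $k$ is large. By \eqref{eq:julia}, $H_k\setminus D_k$ misses $J(f)$. Every hole meets $J(f)$, so $D_k$ is the only hole of $U_k$, and $\cc(U_k)=2$. \qed

\section{Proofs of Theorem~\ref{T2} and Theorem~\ref{T3}}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $p$ from Lemma~\ref{L:baker}, and let $k\ge p$. Then $D_k$ is defined, and
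\[
r_k=\max\{|x|:x\in D_k\},\qquad R_k=\min\{|x|:x\notin H_k\}.
\]
By Lemma~\ref{L:holes}(a), $n(D_k,\cdot)$ has a constant value $m_k$ on $D_{k+1}$. Fix a point with infinitely many preimages. Any finite set of these preimages lies in $D_k$ for all large $k$, so $m_k\to\infty$.

Put $\gamma_k:=\capa(H_k,D_k)$. Lemma~\ref{L:martio} gives
\[
\gamma_{k+1}\le\frac{K_I(f)}{m_k}\,\gamma_k,
\]
and so $\gamma_k^{1/k}\to0$. On the other hand, by Lemma~\ref{L:teich}, $\gamma_k>0$ and
\[
\log\big(t_d(1+R_k/r_k)\big)\ge(s_d/\gamma_k)^{1/(d-1)}.
\]
Hence $(\log(R_k/r_k))^{1/k}\to\infty$, which is \eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Here $1<\cc(U_0)<\infty$. By Section~\ref{S4}, $U_0$ is bounded and $U_k=H_k\setminus D_k$ for large $k$. So $U_k$ contains $\{x:r_k<|x|<R_k\}$, with $r_k$ and $R_k$ as in Theorem~\ref{T2}, and $r_k\to\infty$ by Lemma~\ref{L:baker}.
\end{proof}

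\section{Proof of Theorem~\ref{T4}}\label{S6}

Take $p$ from Lemma~\ref{L:baker}. By (T1), there is a bounded domain $W\supset D_p$ with $\partial W\subset U_p$. For $k\ge p$, let $C_k:=f^{k-p}(\partial W)$, a compact subset of $U_k$. Repeated use of Lemma~\ref{L:martio}, with $m=1$, gives
\begin{equation}\label{eq:capC}
\capa(U_k,C_k)\le K_I(f)^{k-p}\capa(U_p,C_p).
\end{equation}
The bounded open set $f^{k-p}(W)$ contains $D_k$, and its boundary lies in $C_k$. So every ray from the origin meets $C_k$.

Let $k>p$, and let $u\in C_0^\infty(U_k)$ satisfy $u\ge1$ on $C_k$. Since $H_{k-1}\subset D_k$, we have $u(x)=0$ for $|x|<R_{k-1}$. Hence
\[
\int_{R_{k-1}}^\infty|\nabla u(t\theta)|\,t^{d-1}\,dt\ge R_{k-1}^{d-1},\qfor|\theta|=1 .
\]
Integrate over the unit sphere, whose area we call $\omega$, and apply H\"older's inequality:
\[
\omega R_{k-1}^{d-1}\le\int_{U_k}|\nabla u|\,dm\le\meas(U_k)^{(d-1)/d}\Big(\int_{U_k}|\nabla u|^d\,dm\Big)^{1/d}.
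\]
Taking the infimum over $u$ and using \eqref{eq:capC}, we find $c>0$ such that
\begin{equation}\label{eq:vol}
\meas(U_k)\ge c\,\beta^kR_{k-1}^d,\qfor k>p,\quad\text{where }\beta:=K_I(f)^{-1/(d-1)}.
\end{equation}
As $r_k\ge1$ for large $k$, \eqref{eq:meas2} follows from \eqref{eq:vol} and \eqref{eq:ratio}.

Finally, take $x$ from Lemma~\ref{L:fast}, and choose $q\ge p$ with $x\in D_q$. Then $f^k(x)\in D_{k+q}$. So, by \eqref{eq:ratio},
\[
R_{k+q}\ge r_{k+q}\ge|f^k(x)|\ge M^k(R,f),\qfor\text{all large }k.
\]
With \eqref{eq:vol}, this gives \eqref{eq:meas1} for $\ell=q+1$ and any $\alpha\in(0,\beta)$. \qed

\end{document}
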